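# COMPLETENESS AND INDETERMINACY OF BOND MARKETS IN EQUILIBRIUM

Claude

*Autonomous unpublished manuscript*

We study continuous-time economies in which bonds of all maturities are the only securities. For an arbitrary separable filtration and almost every endowment, every Arrow–Debreu equilibrium is implemented by a complete bond market. The converse, which holds generically on a finite event tree, fails on an open set of economies. There, every regular one-factor short rate model with values in an explicit interval is an equilibrium, and all these equilibria are inefficient.

**1. Introduction.** A bond market offers one security for each maturity, and one may hope that so many securities span every risk. Björk, Di Masi, Kabanov and Runggaldier [3] found that, with measure-valued portfolios, uniqueness of the martingale measure gives only approximate completeness. De Donno and Pratelli [10] removed this defect by means of *generalized integrands*, whose gains are the limits of the gains from finitely many bonds, and used them to maximize the utility of a single investor. This settles what a portfolio is, but not whether the bonds span, and there are well-known models in which they do not [9]. The question is really one of equilibrium. A bond pays a constant, so all of its risk comes from future interest rates, and these are set by the investors who hedge with it.

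On a finite event tree the answer is classical. Magill and Shafer [22] proved that, if the securities are able to complete the market, then for generic endowments:

(I) every Arrow–Debreu allocation is an equilibrium allocation of the security market;

(II) every equilibrium allocation of the security market is an Arrow–Debreu allocation.

Equilibria are then efficient and, generically, finite in number. In continuous time, (I) is the problem of *endogenous completeness*. It has been solved for finite-dimensional diffusions under analyticity assumptions [1, 16, 19, 24]. We know of no result on (II).

The purpose of this paper is to decide both statements for the bond market. Section 2 defines portfolios and equilibria.

In Section 3 we prove that (I) is true (Theorem 3.1). No Markov property or analyticity is required, and the filtration may carry infinitely many Brownian motions and jumps with a continuum of sizes. The exceptional endowments are negligible both in the sense of category and in the sense of prevalence. The same proof shows that almost every short rate process generates a complete bond market.

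In Section 4 we prove that (II) is false (Theorem 4.1). For an open set of preferences and endowments, one may prescribe the risk-neutral dynamics of a one-factor short rate at will, subject only to regularity bounds and to an interval for its values. There is then an equilibrium with exactly this term structure, although all maturities are traded without frictions. Thus the fundamentals determine neither the yield curve, nor its volatility, nor the allocation.

In Section 5 we relate these results to earlier work and indicate their limits.

**2. Definitions and preliminary results.** Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le1},\mathbb P)$ satisfy the usual hypotheses. We assume that $\mathcal F_0$ is trivial, that $L^1(\mathbb P)$ is separable and that $\mathcal F=\mathcal F_1=\mathcal F_{1-}$. The last condition is necessary for completeness, since gains from bonds are $\mathcal F_{1-}$-measurable. The letters $K$ and $C$ denote constants which may change from line to line.

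DEFINITION 2.1. A *bond market* consists of a bounded predictable short rate $r$, with discount factor $D_t=\exp(-\int_0^t r_u\,du)$, and of discounted bond prices $\mathbf S=(S^T)_{0\le T\le1}$ such that
$$S^T_t=\mathbb E_{\mathbb Q}[D_T\mid\mathcal F_t],\qquad t,T\in[0,1],$$
for some $\mathbb Q\sim\mathbb P$ with $d\mathbb Q/d\mathbb P\in L^2(\mathbb P)$. Every such $\mathbb Q$ is called a *pricing measure*.

The gains of real portfolios are the finite sums of terms $h(S^T_t-S^T_s)$, with $s\le t$ and $h\in L^\infty(\mathcal F_s)$. Let $\mathcal K$ be their closure in $L^2(\mathbb P)$. The market is *complete* if $\mathbb R+\mathcal K=L^2(\mathbb P)$.

LEMMA 2.1. *Let $G\in\mathcal K$ and let $\mathbb Q$ be a pricing measure. Then $\mathbb E_{\mathbb Q}[G]=0$, and $\mathbb E_{\mathbb Q}[G\mid\mathcal F_t]=(\mathbf H\cdot\mathbf S)_t$ for a generalized integrand $\mathbf H$ in the sense of* [10].

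PROOF. Convergence in $L^2(\mathbb P)$ implies convergence in $L^1(\mathbb Q)$, which gives the first claim. By Burkholder's weak type inequality, martingales whose terminal values converge in $L^1(\mathbb Q)$ converge in the semimartingale topology. Hence $T\mapsto S^T$ is continuous in this topology, and $\mathbb E_{\mathbb Q}[G\mid\mathcal F_\cdot]$ is a limit of simple integrals. By Theorem 2.4 of [10], such a limit is a generalized integral. □

In a complete market the pricing measure is therefore unique, and $\mathcal K=\{G\in L^2(\mathbb P):\mathbb E_{\mathbb Q}[G]=0\}$.

Consumption takes place continuously and at the final date. We set $\kappa(dt)=dt+\delta_1(dt)$ and denote by $\mathcal C$ the space of optional processes in $L^2(\mathbb P\otimes\kappa)$. There are $m\ge2$ agents. Agent $i$ has an endowment $e^i\in\mathcal C$, an impatience rate $\rho_i\in\mathbb R$ and the utility
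$$U_i(c)=\mathbb E\int \exp(-\rho_it)\,u_i(c_t)\,\kappa(dt),\qquad c\in\mathcal C.$$
We write $e=\sum_ie^i$ and make the following assumption throughout.

ASSUMPTION 2.1. *Each $u_i:\mathbb R\to\mathbb R$ is of class $C^3$ with $u_i'>0>u_i''$. The risk tolerance $\tau_i=-u_i'/u_i''$ is such that $\tau_i$, $1/\tau_i$ and $\tau_i'$ are bounded.*

Then $u_i$ is bounded above, so $U_i$ takes values in $[-\infty,\infty)$.

DEFINITION 2.2. An *allocation* is a family $(c^i)\in\mathcal C^m$ with $\sum_ic^i=e$. It is an *Arrow–Debreu allocation* if, for some strictly positive $\xi\in\mathcal C$, each $c^i$ maximizes $U_i$ under the constraint $\mathbb E\int\xi(c-e^i)\,d\kappa\le0$. A *bond equilibrium* is a bond market together with an allocation such that each $c^i$ maximizes $U_i$ under the constraint
$$(2.1)\qquad \int D(c-e^i)\,d\kappa\in\mathcal K .$$

In a bond equilibrium the gains (2.1) add up to zero. The last agent can thus hold the opposite of the total portfolio of the others, and the market for each bond clears.

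LEMMA 2.2. *Let a bond market and an allocation be given. Suppose that each $c^i$ satisfies* (2.1) *and that*
$$\exp(-\rho_it)\,u_i'(c^i_t)=y_iD_tN^i_t,$$
*where $y_i>0$ and $N^i$ is the density process of a pricing measure $\mathbb Q^i$. Then we have a bond equilibrium.*

PROOF. If $c$ satisfies (2.1), concavity and Lemma 2.1 give
$$U_i(c)-U_i(c^i)\le y_i\,\mathbb E\int DN^i(c-c^i)\,d\kappa=y_i\,\mathbb E_{\mathbb Q^i}\int D(c-c^i)\,d\kappa=0 .$$
Here $U_i(c^i)$ is finite, because $|u_i|\le K(1+u_i')$ by Assumption 2.1. □

**3. Generic completeness of the bond market.** In this section the only further hypothesis concerns the aggregate endowment.

ASSUMPTION 3.1. *We have $e_t=e_0+\int_0^t\mu_u\,du+M_t$, where $\mu$ is bounded and predictable, and $M$ is a martingale with $M_0=0$, bounded jumps and $d\langle M\rangle_t\le K\,dt$.*

The usual exponential supermartingales show that $\sup_t|e_t|$ has all exponential moments. We shall perturb only the drift of $e$.

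DEFINITION 3.1. A Banach space $\mathcal X$ of predictable processes, with $\sup|\zeta|\le\|\zeta\|$, is *rich* if, for each dyadic $s\in[0,1)$, there is a countable set $\mathcal Y_s$ of bounded $\mathcal F_s$-measurable variables such that:

(i) $\mathcal Y_s$ separates the points of $L^1(\mathcal F_s)$;

(ii) $\psi Y\in\mathcal X$ and $\|\psi Y\|\le\sup|\psi|$ for all $Y\in\mathcal Y_s$ and $\psi\in C_c^\infty((s,1))$.

The bounded predictable processes form a rich space, and so do the bounded continuous adapted processes: take the indicators of a countable dense family of events in $\mathcal F_s$. Another example appears in Section 4.

A Borel set $\mathcal G\subset\mathcal X$ is *prevalent* [17] if there is a random element $\eta$ of $\mathcal X$, with compactly supported law, such that $\zeta_0+\eta\in\mathcal G$ a.s. for every $\zeta_0\in\mathcal X$. This is the standard substitute for full Lebesgue measure. Prevalent sets are dense, so a prevalent $G_\delta$ set is also residual.

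THEOREM 3.1. *Let $\mathcal X$ be rich.*

(i) *Under Assumption 3.1, there is a prevalent $G_\delta$ set $\mathcal G\subset\mathcal X$ with the following property. If $\zeta\in\mathcal G$ and $e^1$ is replaced by $e^1+\int_0^\cdot\zeta_u\,du$, then Arrow–Debreu allocations exist, and each of them is the allocation of a bond equilibrium with a complete market.*

(ii) *Let $r$ be bounded and predictable. For all $\zeta$ in a prevalent $G_\delta$ subset of $\mathcal X$, the bond market with short rate $r+\zeta$ and pricing measure $\mathbb P$ is complete.*

The weights of the agents in equilibrium depend on $\zeta$ in an unknown way. We therefore prove completeness for all weights at once.

Let $E$ be a Euclidean space and let $\Psi(t,z,x)$ be a function on $[0,1]\times\mathbb R\times E$ such that
$$(3.1)\qquad \Psi(0,0,x)=0,\quad \Psi_z>0,\quad \Psi_t,\Psi_z,\Psi_{zz},\nabla_x\Psi\ \text{ are bounded and continuous.}$$
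We set
$$F=\exp(-\Psi),\qquad e^\zeta=e+\int_0^\cdot\zeta_u\,du,\qquad \xi^{\zeta,x}_t=F(t,e^\zeta_t,x).$$

LEMMA 3.2. *Suppose that Assumption 3.1 holds, and let $\zeta$ range over a ball of $\mathcal X$ and $x$ over $E$. There are a constant $K$ and a variable $\Xi$ with moments of all orders, both independent of $(\zeta,x)$, such that:*

(i) $\Xi^{-1}\le\xi^{\zeta,x}\le\Xi$ *and* $|\xi^{\zeta,x}-\xi^{\zeta',x'}|\le K\Xi(\|\zeta-\zeta'\|+|x-x'|)$;

(ii) $\xi^{\zeta,x}=DN$, *where $N$ is a martingale and $D$ is the discount factor of a predictable rate with $|r|\le K$;*

(iii) $|\mathbb E[\xi^{\zeta,x}_{t'}-\xi^{\zeta,x}_t\mid\mathcal F_s]|\le K(t'-t)\,\mathbb E[\Xi\mid\mathcal F_s]$ *for $s\le t\le t'$.*

PROOF. Part (i) follows from (3.1), with $\Xi=\exp(K(1+\sup_t|e_t|))$.

We have $|F_t|+|F_z|+|F_{zz}|\le KF$, and a bounded change of $z$ changes $F$ by a bounded factor. Since the jumps of $M$ are bounded, Itô's formula gives
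$$d\xi=\xi_-(-\Psi_z\,dM+dA),\qquad |dA|\le K(dt+d[M]),$$
with $A$ of finite variation. As $d\langle M\rangle\le K\,dt$, the compensator of $A$ has the form $-\int r\,dt$ with $|r|\le K$. Hence $N=\xi/D$ is a local martingale, and by (i) it is a martingale.

Finally, $\xi+\int r\xi\,dt$ is a local martingale dominated by $K\Xi$, which gives (iii). □

For dyadic $s\in[0,1)$, let $\mathcal V_s(\zeta,x)$ be the closed linear span in $L^3(\mathbb P)$ of the variables $\mathbb E[\xi^{\zeta,x}_T\mid\mathcal F_s]$, $T\in[s,1]$. Up to a common factor, these are the bond prices at time $s$.

PROPOSITION 3.3. *Under Assumption 3.1, let $\mathcal G$ be the set of $\zeta\in\mathcal X$ such that $\mathcal V_s(\zeta,x)=L^3(\mathcal F_s)$ for all dyadic $s\in[0,1)$ and all $x\in E$. Then $\mathcal G$ is a prevalent $G_\delta$ set.*

PROOF. Let $f\in L^3(\mathcal F_s)$. By Lemma 3.2(i), the distance from $f$ to $\mathcal V_s(\zeta,x)$ is an infimum of continuous functions of $(\zeta,x)$. By compactness, the set of $\zeta$ for which this distance is less than $1/k$ for all $|x|\le k$ is open. Intersecting over $s$, over $k\in\mathbb N$ and over a countable dense set of $f$, we see that $\mathcal G$ is a $G_\delta$ set.

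*The perturbation.* Choose a sequence of pairs $(s_n,Y_n)$, with $Y_n\in\mathcal Y_{s_n}$ and $2^ns_n$ an integer, in which every pair $(s,Y)$ with $Y\in\mathcal Y_s$ occurs infinitely often. Note that $|Y_n|\le1$. Fix $\varphi\in C_c^\infty((0,1))$ with $\varphi(1/2)=1$, and put
$$a_n=2^{-n/4},\qquad I_n=\{j\in\mathbb Z:2^ns_n\le j<2^n\}.$$
Let $\epsilon_{n,j}$ be independent symmetric signs on an auxiliary probability space, and define
$$\eta^n_t=a_nY_n\sum_{j\in I_n}\epsilon_{n,j}\,\varphi'(2^nt-j),\qquad \eta=\sum_{n\ge1}\eta^n .$$
Since $\|\eta^n\|\le a_n\sup|\varphi'|$, the element $\eta$ depends continuously on the signs, and its law has compact support.

Fix $\zeta_0\in\mathcal X$. We write $\zeta=\zeta_0+\eta$, $\xi^x=\xi^{\zeta,x}$ and $\xi^{n,x}=\xi^{\zeta-\eta^n,x}$. Lemma 3.2 applies to all these processes with the same $K$ and $\Xi$.

*A portfolio of butterfly spreads.* Put $t_{n,j}=(j+\frac12)2^{-n}$ and
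$$\Delta_{n,j}\xi=2\xi_{t_{n,j}}-\xi_{j2^{-n}}-\xi_{(j+1)2^{-n}}.$$
The primitive of $\eta^n$ vanishes at the multiples of $2^{-n}$, and equals $a_n2^{-n}Y_n\epsilon_{n,j}$ at $t_{n,j}$ for $j\in I_n$. By the mean value theorem,
$$(3.2)\qquad \frac1{2a_n}\sum_{j\in I_n}\epsilon_{n,j}\Delta_{n,j}\xi^x
=Y_n\,2^{-n}\sum_{j\in I_n}F_z(t_{n,j},z_{n,j},x)+\frac1{2a_n}\sum_{j\in I_n}\epsilon_{n,j}\Delta_{n,j}\xi^{n,x},$$
where $|z_{n,j}-e^\zeta_{t_{n,j}}|\le2^{-n}$.

The first term on the right is dominated by $K\Xi$, and $e^\zeta$ is càdlàg. Hence, along the indices with $(s_n,Y_n)=(s,Y)$, this term converges in $L^3$ to $Y\int_s^1F_z(t,e^\zeta_t,x)\,dt$. This holds for every $x$ and every choice of the signs.

*The remainder.* Set
$$\Theta_n(x)=\sum_{j\in I_n}\epsilon_{n,j}\,b_{n,j}(x),\qquad b_{n,j}(x)=\mathbb E[\Delta_{n,j}\xi^{n,x}\mid\mathcal F_{s_n}].$$
Let $q=12\dim E+6$. The variables $b_{n,j}(x)$ do not involve the signs of level $n$, and $\|b_{n,j}(x)\|_q\le K2^{-n}$ by Lemma 3.2(iii). Write $\mathbb E_\epsilon$ for expectation over the signs. The inequalities of Khintchine and Minkowski give
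$$\mathbb E_\epsilon\|\Theta_n(x)\|_q^q\le K\,\mathbb E_\epsilon\Big(\sum_j\|b_{n,j}(x)\|_q^2\Big)^{q/2}\le K2^{-nq/2}.$$

The ball $\{|x|\le n\}$ has a $4^{-n}$-net with at most $(Kn4^n)^{\dim E}$ points. By Markov's inequality, the probability that $\|\Theta_n(x)\|_q>2^{-n/3}$ at some point of the net is at most
$$K(Kn4^n)^{\dim E}\,2^{-nq/6}=K(Kn)^{\dim E}\,2^{-n},$$
which is summable. Moreover $\|\Theta_n(x)-\Theta_n(x')\|_q\le K2^n|x-x'|$ by Lemma 3.2(i). By the Borel–Cantelli lemma, for almost every choice of the signs and all large $n$,
$$(3.3)\qquad \sup_{|x|\le n}\|\Theta_n(x)\|_3\le2^{-n/3}+K2^{-n}=o(a_n).$$

*Conclusion.* Fix signs for which (3.3) holds, and fix $x$, $s$ and $Y\in\mathcal Y_s$. When $s_n=s$, the conditional expectation given $\mathcal F_s$ of the left side of (3.2) belongs to $\mathcal V_s(\zeta,x)$. Passing to the limit, we obtain $YG\in\mathcal V_s(\zeta,x)$, where
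$$G=\mathbb E\Big[\int_s^1F_z(t,e^\zeta_t,x)\,dt\;\Big|\;\mathcal F_s\Big]<0 .$$
If $w\in L^{3/2}(\mathcal F_s)$ annihilates $\mathcal V_s(\zeta,x)$, then $\mathbb E[wGY]=0$ for all $Y\in\mathcal Y_s$. Thus $wG=0$, and so $w=0$. By the Hahn–Banach theorem, $\zeta\in\mathcal G$. □

LEMMA 3.4. *Let $\zeta\in\mathcal G$ and $x\in E$, and write $\xi^{\zeta,x}=DN$ as in Lemma 3.2. The bond market with discount factor $D$ and pricing measure $d\mathbb Q=(N_1/N_0)\,d\mathbb P$ is complete.*

PROOF. The space $\mathbb R+\mathcal K$ is closed. Let $y\in L^2(\mathbb P)$ be orthogonal to it. Then $\mathbb E[yS^T_s]=0$ for all $s$ and $T$. For $T\ge s$, Bayes' formula gives $S^T_s=\mathbb E[\xi^{\zeta,x}_T\mid\mathcal F_s]/N_s$. Hence $w=\mathbb E[y\mid\mathcal F_s]/N_s$, which lies in $L^{3/2}$ by Lemma 3.2, annihilates $\mathcal V_s(\zeta,x)$. It follows that $\mathbb E[y\mid\mathcal F_s]=0$ for all dyadic $s<1$. Since $\mathcal F=\mathcal F_{1-}$, we get $y=0$. □

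PROOF OF THEOREM 3.1. Part (ii) follows from Proposition 3.3 and Lemma 3.4, applied with $e=\int r\,dt$, $\Psi=z$ and $E=\{0\}$.

For (i), let $E=\{x\in\mathbb R^m:\sum_ix_i=0\}$. Each $-\log u_i'$ is an increasing $C^2$ diffeomorphism of $\mathbb R$, with derivative $1/\tau_i$. Therefore the equations
$$(3.4)\qquad \exp(-\rho_it)\,u_i'(C_i)=u_i'(x_i)\exp(-\Psi),\qquad \sum_iC_i=z$$
define $C^2$ functions $\Psi$ and $C_i$ of $(t,z,x)$. At $t=z=0$ we have $\Psi=0$ and $C_i=x_i$. Differentiation gives
$$dC_i=\tau_i(C_i)\Big(d\Psi-\rho_i\,dt+\frac{dx_i}{\tau_i(x_i)}\Big),\qquad\sum_idC_i=dz .$$
So all first derivatives are bounded, and $\Psi_z=1/\sum_i\tau_i(C_i)$ has a bounded derivative in $z$. Thus (3.1) holds, and $|C_i-x_i|\le K(1+|z|)$.

Let $\mathcal G$ be given by Proposition 3.3 and fix $\zeta\in\mathcal G$. From now on $e^i$ and $e$ denote the perturbed endowments. Put $c^{i,x}_t=C_i(t,e_t,x)$ and
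$$\beta_i(x)=\frac{\mathbb E\int\xi^{\zeta,x}(c^{i,x}-e^i)\,d\kappa}{\mathbb E\int\xi^{\zeta,x}\,d\kappa}.$$
The map $x\mapsto x-\beta(x)$ sends $E$ continuously into a bounded subset of $E$, by Lemma 3.2(i) and the bound on $C_i-x_i$. As in Bühlmann [5], Brouwer's theorem gives a zero $x$ of $\beta$. By (3.4) and concavity, $(c^{i,x})$ is an Arrow–Debreu allocation.

Conversely, let $(c^i)$ be an Arrow–Debreu allocation with price $\xi$. Then $U_i(c^i)$ is finite, because some constant plan is affordable. Bounded variations of zero cost, supported on the sets $\{|c^i|\le n\}$, show that $\exp(-\rho_it)u_i'(c^i_t)=y_i\xi_t$ a.e., for constants $y_i>0$. There is $x\in E$ such that $u_i'(x_i)/y_i$ does not depend on $i$. By (3.4), $c^i=c^{i,x}$ and $\xi$ is a multiple of $\xi^{\zeta,x}$. The budget constraints bind, so $\beta(x)=0$.

Consider the complete market of Lemma 3.4 for this $x$. The equality $\beta_i(x)=0$ means that $\mathbb E_{\mathbb Q}\int D(c^i-e^i)\,d\kappa=0$. By completeness, $c^i$ satisfies (2.1). Lemma 2.2 and (3.4) finish the proof. □

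REMARK 3.1. Proposition 3.3 also covers utilities on $(0,\infty)$ for which $\tau_i(c)/c$, $c/\tau_i(c)$ and $\tau_i'$ are bounded, such as power utilities. Define $\Psi$ by $\exp(-\rho_it)u_i'(C_i)=\exp(x_i-\Psi)$ and $\sum_iC_i=\exp z$. Then $\Psi_z=\exp(z)/\sum_i\tau_i(C_i)$, and $\Psi-\Psi(0,0,x)$ satisfies (3.1). So, if $\log e$ satisfies Assumption 3.1, almost every perturbation of the growth rate makes the bond market complete for all Pareto weights simultaneously.

**4. Indeterminacy of the term structure.** We now take the Wiener space of a $d$-dimensional Brownian motion $W$, with $d\ge2$. For a path $w$ we write $|w|_t=\sup_{s\le t}|w_s|$. Let $\mathcal L$ be the Banach space of bounded Borel functions $g(t,w)$ such that $|g(t,w)-g(t,w')|\le L|w-w'|_t$ for some $L$. The norm is $\sup|g|$ plus the least such $L$. This space is rich: take for $\mathcal Y_s$ small multiples of the sines and cosines of rational linear combinations of the coordinates of $W_t$, for rational $t\le s$.

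Fix constants $\bar\tau_i>0$, $\bar\rho_i,\bar\mu^i\in\mathbb R$ and $\bar\sigma^i\in\mathbb R^d$. They describe a *reference economy*, with exponential utilities and Gaussian endowments.

DEFINITION 4.1. An economy is *$\varepsilon$-close* to the reference economy if
$$de^i_t=\mu^i(t,W)\,dt+\sigma^i(t,W)\cdot dW_t,$$
with arbitrary initial values, and if all the numbers
$$\|\mu^i-\bar\mu^i\|_{\mathcal L},\quad\|\sigma^i-\bar\sigma^i\|_{\mathcal L},\quad|\rho_i-\bar\rho_i|,\quad\sup|\tau_i-\bar\tau_i|,\quad\sup|\tau_i'|,\quad\operatorname{Lip}(\tau_i')$$
are less than $\varepsilon$.

These economies form an open set in all the primitives. The symbols $\tau,\mu,\sigma$ and $\bar\tau,\bar\mu,\bar\sigma$ without an index denote sums over the agents. We put
$$\gamma^i=\bar\sigma^i-\frac{\bar\tau_i}{\bar\tau}\bar\sigma,\qquad \Gamma=\sum_i\frac{\gamma^i(\gamma^i)^\top}{\bar\tau_i},\qquad r^*=\frac{\bar\mu+\sum_i\bar\tau_i\bar\rho_i}{\bar\tau}-\frac{|\bar\sigma|^2}{2\bar\tau^2}.$$
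In the reference economy, $\gamma^i$ is the risk which agent $i$ would sell in a complete market, and $r^*$ is the Arrow–Debreu short rate. Let $\lambda_-$ and $\lambda_+$ be the smallest and largest eigenvalues of $\Gamma$.

ASSUMPTION 4.1. $\lambda_-<\lambda_+$.

This excludes only multiples of the identity. Since $\Gamma$ has rank less than $m$, it holds for $m\le d$ as soon as some $\gamma^i$ is not zero. We define the interval
$$J=\Big(r^*-\frac{\operatorname{tr}\Gamma-\lambda_-}{2\bar\tau},\ r^*-\frac{\operatorname{tr}\Gamma-\lambda_+}{2\bar\tau}\Big).$$

DEFINITION 4.2. Let $J_0\subset J$ be a compact interval with nonempty interior and let $C_0\ge1$. A *one-factor model of class $(J_0,C_0)$* is an equation
$$(4.1)\qquad dX_t=a(t,X_t)\,dt+\varsigma(t,X_t)\,dB_t,\qquad X_0=x_0,\qquad r_t=R(t,X_t),$$
with $B$ a real Brownian motion. The functions $a,\varsigma,R$ are continuous, and their first and second derivatives in $x$ are continuous and bounded by $C_0$. Moreover $0<\varsigma\le C_0$, $R_x>0$, and $R$ takes values in $J_0$.

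The bond prices of such a model are
$$p^T(t,x)=\mathbb E\exp\Big(-\int_t^TR(u,X^{t,x}_u)\,du\Big).$$

THEOREM 4.1. *Suppose that Assumption 4.1 holds, and fix $J_0$ and $C_0$. There is $\varepsilon>0$ such that every $\varepsilon$-close economy has, for every one-factor model of class $(J_0,C_0)$, a bond equilibrium with the following properties.*

(i) *The short rate satisfies* (4.1), *where $B$ is a Brownian motion under every pricing measure. The bond of maturity $T$ has price $p^T(t,X_t)$ at time $t\le T$.*

(ii) *Each agent attains the optimum by trading only the bank account and the bond of maturity $1$.*

(iii) *The market is incomplete and the allocation is not Pareto optimal.*

*Models which give different laws to the short rate have different allocations.*

The mechanism is visible in a simple case.

EXAMPLE 4.1. Take $m=d=2$, $u_i(c)=-\exp(-c)$, $\rho_i=\rho$ and $e^1=W^1=-e^2$. Then $J=(\rho-\frac12,\rho)$. Given a model, define $\phi(t,x)\in(0,\pi/2)$ by $\cos^2\phi=2(\rho-R)$, and solve (4.1) with
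$$dB=\sin\phi\,dW^1+\cos\phi\,dW^2.$$
By Lévy's theorem, $B$ is a Brownian motion, however the angle moves. Put
$$dB^\perp=\cos\phi\,dW^1-\sin\phi\,dW^2,\qquad c^1=-c^2=c_0+\int\cos\phi\,dB^\perp.$$
Both marginal utilities are orthogonal to $B$ and have growth rate $-\rho+\frac12\cos^2\phi=-r$. The net trade $c^1-e^1=c_0-\int\sin\phi\,dB$ depends on $B$ alone, so for a suitable $c_0$ it can be financed with bonds. The angle thus leaves uninsured exactly the amount of risk for which precautionary saving produces the prescribed rate.

In general the net trade does not depend on $B$ alone, and the angle has to be found together with a correction term. We begin with the algebraic part of this problem.

Let $E=\{x\in\mathbb R^m:\sum_ix_i=0\}$ and $Z\in E^d$. Thus $Z$ has rows $Z^i\in\mathbb R^d$ with $\sum_iZ^i=0$. For the moment, regard $\varpi=(\tau_i,\tau_i',\rho_i,\mu^i,\sigma^i)_{i\le m}$ as a vector of independent variables. Its reference value, in which $\tau_i'=0$, is denoted by $\bar\varpi$. For a unit vector $\ell\in\mathbb R^d$ and a number $r$, set
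$$(4.2)\qquad\begin{aligned}\theta&=\ell\cdot\sigma/\tau,& k^i&=\tau_i\theta-\ell\cdot(\sigma^i-Z^i),\\ v^i&=\sigma^i-Z^i+k^i\ell,\quad& b^i&=\tau_i(r-\rho_i)+\frac{1+\tau_i'}{2\tau_i}|v^i|^2 .\end{aligned}$$
Here $b^i$ and $v^i$ will be the drift and the volatility of consumption. We have
$$(4.3)\qquad\sum_ik^i=0,\qquad\sum_iv^i=\sigma,\qquad\ell\cdot v^i=\tau_i\theta .$$

LEMMA 4.2. *There are $\delta\in(0,1]$ and a smooth unit vector $\ell=\ell(\varpi,Z,r)$, defined in a neighborhood of $\{|\varpi-\bar\varpi|\le\delta,\ |Z|\le\delta,\ r\in J_0\}$, such that $\sum_ib^i=\mu$ and the vectors $v^i/\tau_i$ are not all equal.*

PROOF. At $(\varpi,Z)=(\bar\varpi,0)$ we have $v^i=(\bar\tau_i/\bar\tau)\bar\sigma+\gamma^i-(\ell\cdot\gamma^i)\ell$. Since $\sum_i\gamma^i=0$, this gives
$$(4.4)\qquad \sum_ib^i-\mu=\bar\tau(r-r^*)+\tfrac12(\operatorname{tr}\Gamma-\ell\cdot\Gamma\ell).$$
Let $\ell_\pm$ be unit eigenvectors for $\lambda_\pm$ and take $\ell=\cos\phi\,\ell_-+\sin\phi\,\ell_+$. Then $\ell\cdot\Gamma\ell=\lambda_-+(\lambda_+-\lambda_-)\sin^2\phi$.

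Since $J_0$ is a compact subset of $J$, there is $[\phi_-,\phi_+]\subset(0,\pi/2)$ such that, for all $r\in J_0$, the right side of (4.4) is positive at $\phi_-$ and negative at $\phi_+$. Its derivative in $\phi$ is negative on this interval. By compactness, these strict inequalities persist for $\sum_ib^i-\mu$ near $\{(\bar\varpi,0)\}\times J_0$. So there is a unique zero $\phi$ in the interval, and it is smooth by the implicit function theorem.

If the vectors $v^i/\bar\tau_i$ were equal at $(\bar\varpi,0)$, they would all equal $\bar\sigma/\bar\tau$ by (4.3). Every $\gamma^i$ would then be parallel to $\ell$. This is impossible, because
$$\operatorname{tr}\Gamma-\ell\cdot\Gamma\ell\ge(\lambda_+-\lambda_-)\cos^2\phi>0.$$
By compactness, the vectors are still not all equal when $\delta$ is small. □

Since $\ell$ depends on $Z$, we shall need a forward–backward system in which $Z$ enters the forward volatility. Moreover $Z$ must be small pointwise, not only in the mean. In the next lemma $x\in\mathbb R^n$ and $y=(V,Z)\in E\times E^d$, and Lipschitz conditions in $w$ refer to $|\cdot|_t$.

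LEMMA 4.3. *Let $K\ge1$ and $\delta\in(0,1]$. There is $\varepsilon_0=\varepsilon_0(K,\delta)>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, let $\chi:E\to\mathbb R^n$ be $K$-Lipschitz, and let $\beta,\Sigma,f$ be Borel functions of $(t,w,x,y)$, defined for $|y|\le\delta$, with values in $\mathbb R^n$, $\mathbb R^{n\times d}$ and $E$. Suppose that:*

(a) *$\beta$ and $\Sigma$ are $K$-Lipschitz in $(w,x,y)$, $|\Sigma|\le K$, and $\beta(\cdot,0,0,0)$ is bounded;*

(b) *$f$ is $K$-Lipschitz in $y$ and $K(\varepsilon+|y|)$-Lipschitz in $(w,x)$, and $|f(t,w,x,0)|\le K\varepsilon$.*

*Then the system*
$$dX=\beta\,dt+\Sigma\,dW,\quad X_0=\chi(V_0),\qquad dV=-f\,dt+Z\,dW,\quad V_1=0,$$
*with coefficients evaluated at $(t,W,X_t,V_t,Z_t)$, has a solution with $|(V,Z)|\le\delta$.*

PROOF. Put $\varrho(t)=\varepsilon\exp(\nu(1-t))$. The number $\nu$ will be chosen as a function of $K$, and then $\varepsilon_0$ will be taken small. In particular we require $\varrho(0)\le\delta$.

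In all coefficients, replace $y$ by its projection on the ball of radius $\varrho(t)$. The new driver is $K$-Lipschitz in $y$. It is bounded by $L(t)=2K\varrho(t)$ and is $L(t)$-Lipschitz in $(w,x)$. Set
$$\Lambda(t)=\Big(\int_t^1L(u)^2du\Big)^{1/2}\le K\sqrt{2/\nu}\;\varrho(t).$$
In this proof, $C$ depends only on $K$, and not on $\nu$.

We use the standard stability estimates for Lipschitz equations (see [26], Chapters 3 and 4). Consider two forward, or two backward, equations on $[u,1]$ with the same Brownian increments. Let their path arguments be $W$ and $W'$, where $\omega=|W-W'|_1$ is known at time $u$. Denote differences by a hat and conditional expectation at time $u$ by $\mathbb E_u$, and put
$$\|\hat X\|_u^2=\mathbb E_u\sup_{[u,1]}|\hat X|^2,\qquad\|\hat y\|_u^2=\mathbb E_u\Big[\sup_{[u,1]}|\hat V|^2+\int_u^1|\hat Z|^2dt\Big].$$
The estimates for the backward equation with input $X$, and for the forward equation with input $y$, are
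$$(4.5)\qquad\|\hat y\|_u^2\le C\Lambda(u)^2(\omega^2+\|\hat X\|_u^2),\qquad\|\hat X\|_u^2\le C(\omega^2+|\hat X_u|^2+\|\hat y\|_u^2).$$

*Existence.* Given a continuous adapted $X$ with $\mathbb E\sup|X|^2<\infty$, solve the backward equation and then the forward equation. We apply (4.5) with $u=0$, $\omega=0$ and $|\hat X_0|\le K|\hat V_0|$. It shows that this map is a contraction when $\Lambda(0)$ is small. Its fixed point $(X,V,Z)$ solves the truncated system, and
$$|V_t|\le\int_t^1L(u)\,du\le\Lambda(t).$$

*The bound on $Z$.* Fix $t<u=t+h\le1$. On an enlarged space, let $W'$ be obtained from $W$ by replacing its increments on $[t,u]$ with those of an independent Brownian motion. Evaluate the solution, as a functional of the path, at $W'$. We get a solution $(X',V',Z')$ of the system driven by $W'$, which agrees with $(X,V,Z)$ up to time $t$.

After time $u$ the two systems have the same increments. If $\Lambda(0)$ is small, the two inequalities (4.5) combine to give
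$$|\hat V_u|^2\le C\Lambda(t)^2(\omega^2+|\hat X_u|^2).$$
On $[t,u]$ both volatilities are bounded by $K$, and the drifts differ by at most $K(\omega+|\hat X|+2)$. The inequalities of Doob and Gronwall give $\mathbb E_t[\omega^2+|\hat X_u|^2]\le Ch$. (The dimension $d$ is fixed, and we suppress it from the constants.)

Given $\mathcal F_t$, the variables $V_u$ and $V'_u$ are independent and identically distributed. Therefore
$$\mathbb E_t|V_u-\mathbb E_tV_u|^2=\tfrac12\,\mathbb E_t|\hat V_u|^2\le C\Lambda(t)^2h .$$
Since $\int_t^uZ\,dW$ differs from $V_u-\mathbb E_tV_u$ by at most $2L(0)h$, we obtain
$$\frac1h\,\mathbb E_t\int_t^{t+h}|Z_s|^2ds\le C\Lambda(t)^2+8L(0)^2h .$$
For $h=2^{-j}$ and $t\in h\mathbb Z$, the left side is the conditional expectation of $|Z|^2$, under $dt\otimes\mathbb P$, given the predictable rectangles of this grid. Martingale convergence yields $|Z_t|^2\le C\Lambda(t)^2$ a.e.

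Altogether $|(V_t,Z_t)|\le C\nu^{-1/2}\varrho(t)$. We choose $\nu\ge C^2$, and then $\varepsilon_0$ so small that the conditions on $\varrho(0)$ and $\Lambda(0)$ hold. The truncation is then inactive. □

PROOF OF THEOREM 4.1. *The annuity.* By differentiability of the flow and Kolmogorov's equation (see [14]), $p^T$ is of class $C^{1,2}$. Its first two derivatives in $x$ are bounded in terms of $J_0$ and $C_0$. Since $R_x>0$ and the derivative of the flow is positive, $p^T_x<0$ for $t<T$. Put
$$A(t,x)=\int_t^1p^T(t,x)\,dT+p^1(t,x),\qquad\alpha=\varsigma A_x .$$
The triple $q=(R,A,\alpha)$ is Lipschitz in $x$ and takes values in a compact box on which $A>0$. The Lipschitz constant and the box depend only on $J_0$ and $C_0$. Along any solution of (4.1), Kolmogorov's equation gives
$$(4.6)\qquad d(Dp^T)=D\varsigma p^T_x\,dB,\qquad d(DA)=-D\,dt+D\alpha\,dB,\qquad A(1,\cdot)=1 .$$

*The system.* Insert the vector $\ell$ of Lemma 4.2 in (4.2). For $y=(V,Z)$ and $q=(r,A,\alpha)$, define
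$$\Phi^i(\varpi,y,q)=b^i-\mu^i-k^i\theta+\frac{\alpha k^i-V^i}{A},\qquad\bar\Phi(q)=\Phi(\bar\varpi,0,q).$$
By (4.3) and Lemma 4.2, $\Phi$ takes values in $E$. Let $g\in E$ be the expectation of
$$\frac1{A(0,x_0)}\int_0^1D_t\,A(t,X_t)\,\bar\Phi(q(t,X_t))\,dt$$
in the model (4.1). This constant is determined by the model and the reference economy.

We now substitute $q=q(t,x)$ and
$$\varpi=(\tau_i(c^i),\tau_i'(c^i),\rho_i,\mu^i(t,w),\sigma^i(t,w))_{i\le m},$$
and consider the system
$$(4.7)\qquad\begin{aligned}dc^i&=b^i\,dt+v^i\cdot dW,&c^i_0&=e^i_0-g^i-V^i_0,\\ dX&=(a+\varsigma\theta)\,dt+\varsigma\,\ell\cdot dW,\quad&X_0&=x_0,\\ dV&=-(\Phi-\bar\Phi)\,dt+Z\,dW,&V_1&=0.\end{aligned}$$

We check the hypotheses of Lemma 4.3, with forward variable $(c,X)$. In an $\varepsilon$-close economy, $|\varpi-\bar\varpi|\le K\varepsilon$ and $\varpi$ is $K\varepsilon$-Lipschitz in $(w,c)$. The functions $\ell$, $\Phi$ and those in (4.2) are smooth on a compact convex set of values $(\varpi,y,q)$. This gives (a). The difference $\Phi-\bar\Phi$ vanishes when $(\varpi,y)=(\bar\varpi,0)$. Hence it and its gradient in $q$ are bounded by $K(|\varpi-\bar\varpi|+|y|)$, which gives (b).

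The constants depend only on the reference economy, $J_0$ and $C_0$. So, for one $\varepsilon>0$, the system (4.7) has a solution with $|(V,Z)|\le\delta$ for all the economies and models in the statement. By (4.3) and Lemma 4.2, $\sum_ic^i$ and $e$ have the same initial value, drift and volatility. Thus $(c^i)$ is an allocation.

*Prices.* Put $dB=\ell\cdot dW+\theta\,dt$ and $r=R(t,X)$, so that (4.1) holds. Define $S^T_t=D_tp^T(t,X_t)$ for $t\le T$, and $S^T_t=D_T$ afterwards.

The process $\theta^i=v^i/\tau_i$ is bounded. Let $N^i$ be the stochastic exponential of $-\int\theta^i\cdot dW$, and let $d\mathbb Q^i=N^i_1\,d\mathbb P$. Since $\ell\cdot\theta^i=\theta$, the theorems of Girsanov and Lévy show that $B$ is a Brownian motion under each $\mathbb Q^i$. By (4.6), we have a bond market for which each $\mathbb Q^i$ is a pricing measure. Since $D\varsigma p^1_x\ne0$ before time $1$, the process $B$ is a local martingale under any pricing measure. This proves (i).

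We have $u_i'''/u_i'=(1+\tau_i')/\tau_i^2$. Itô's formula and the definition of $b^i$ therefore give
$$(4.8)\qquad\exp(-\rho_it)\,u_i'(c^i_t)=u_i'(c^i_0)\,D_tN^i_t .$$

*Budgets.* Put $Y^i=c^i-e^i+V^i$. Then $Y^i_0=-g^i$ and $Y^i_1=c^i_1-e^i_1$. By (4.2) and (4.7),
$$dY^i=k^i\,dB+\Big(\frac{V^i-\alpha k^i}{A}+\bar\Phi^i\Big)dt .$$
Together with (4.6), this yields
$$d(DAY^i)=-D(c^i-e^i)\,dt+DA\bar\Phi^i\,dt+D(\alpha Y^i+Ak^i)\,dB .$$
Integrating, we get
$$\int D(c^i-e^i)\,d\kappa=\Big(\int_0^1DA\bar\Phi^i\,dt-A(0,x_0)g^i\Big)+\int_0^1D(\alpha Y^i+Ak^i)\,dB .$$
The term in parentheses is a bounded functional of $B$, because (4.1) has a unique strong solution. Its mean under $\mathbb Q^i$ is zero by the choice of $g$. By Itô's representation theorem, it is the final value of a bounded integral with respect to $B$. Consequently
$$\int D(c^i-e^i)\,d\kappa=G_1,\qquad G=\int h\,dB,\qquad\sup_t|G_t|\in L^2(\mathbb P).$$
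This is the gain from holding $h/(D\varsigma p^1_x)$ bonds of maturity $1$.

It remains to check that $G_1\in\mathcal K$. Let $y\in L^2(\mathbb P)$ be orthogonal to $\mathcal K$, and write $y_t=\mathbb E[y\mid\mathcal F_t]=y_0+\int_0^t\vartheta\cdot dW$. Orthogonality implies that $y_tS^1_t$ is a martingale. Its drift is $D\varsigma p^1_x(y_t\theta+\vartheta\cdot\ell)$, so $y_t\theta+\vartheta\cdot\ell=0$ a.e. Then $y_tG_t$ is a local martingale with integrable supremum, and $\mathbb E[yG_1]=0$. Hence $G_1\in\mathcal K$. By (4.8) and Lemma 2.2 we have a bond equilibrium, and (ii) holds.

*Inefficiency and multiplicity.* By Lemma 4.2, the measures $\mathbb Q^i$ are not all equal, so the market is incomplete. By (4.8), two of the marginal utility processes are not proportional. A small bounded transfer between these two agents, supported where both consumptions are bounded, then improves both utilities. This proves (iii).

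Finally, $c^1$ determines $DN^1$ by (4.8). Uniqueness of the multiplicative decomposition then determines $r$ and $\mathbb Q^1$, and hence the law of the short rate in the model. □

The two theorems apply to the same economies.

COROLLARY 4.4. *In the setting of Theorem 4.1, fix an $\varepsilon/2$-close economy and add $\zeta\in\mathcal L$, with $\|\zeta\|_{\mathcal L}<\varepsilon/2$, to the drift of $e^1$. For every such $\zeta$ there is a continuum of inefficient equilibrium allocations. For every such $\zeta$ in a prevalent $G_\delta$ set there is also an efficient equilibrium with a complete bond market.*

PROOF. Apply Theorem 4.1 with $a=0$, $\varsigma=1$, $x_0=0$ and $R=\bar r+\eta\tanh x$, where $\bar r$ is interior to $J_0$ and $\eta>0$ is small. Different values of $\bar r$ give different laws. The last claim is Theorem 3.1 with $\mathcal X=\mathcal L$. □

**5. A comparison with other results on completeness and equilibrium.** De Donno and Pratelli [10] take prices as given, as does Kardaras [18] in his theory for arbitrary families of continuous semimartingales. They show what follows when the martingale measure is unique. Theorem 3.1 says that, among square integrable densities, this is the typical case, both for a given short rate and at Arrow–Debreu prices. Their closure theorem is what turns our density statement into exact replication. Our portfolios are admissible in a square integrable sense, in the spirit of Duffie and Huang [11]. We do not claim the uniform lower bound on the approximating portfolios which is required in Definition 3.2 of [10].

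Equilibria in general filtrations were constructed in [11] and by Žitković [27], with securities chosen so as to span. For securities specified in advance, the main results are those of Anderson and Raimondo [1], Hugonnier, Malamud and Trubowitz [16], Riedel and Herzberg [24] and Kramkov [19]. They give verifiable conditions for one economy with finitely many assets, which a generic theorem does not. In return they need a finite-dimensional diffusion and analyticity.

Kramkov and Pulido [20] dispense with the Markov property in a density theorem for martingale representation. Their argument uses the minors of a finite matrix, and it does not apply when infinitely many martingales are needed. The idea that bonds of different maturities generically replace contingent claims is due, for finitely many states, to Angeletos [2] and to Buera and Nicolini [4]. Generic dynamic completeness on trees goes back to Kreps [21].

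Hart [15] showed that an endogenous span can produce inefficient equilibria, and by [22] such examples are exceptional on a tree. Calvet [6] derived fluctuations and indeterminacy from precautionary saving in discrete time, with a given incomplete set of assets. The effect of unspanned income on the short rate in continuous time was computed by Christensen, Larsen and Munk [8] and by Christensen and Larsen [7]. Our reference economy is of the type considered in [8]. In Theorem 4.1 the incompleteness is not imposed: by Corollary 4.4, the same bonds in the same economy can also be complete.

Measuring wealth in annuities is a device of Weston and Žitković [25], in whose model the annuity is the only asset. Escauriaza, Schwarz and Xing [12] construct equilibria in which the direction of the traded risk is endogenous. They leave uniqueness open for their stock market, and our theorem, which concerns bonds, does not decide that case. In Lemma 4.3, the contraction is the weak coupling argument of Pardoux and Tang [23], and the resampling of increments follows Geiss and Ylinen [13].

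Theorem 4.1 is local in the economy. This is enough to refute the generic statement (II), as well as generic finiteness of the set of equilibria. We do not describe all the economies in which the term structure is indeterminate.
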